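\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Unique continuation in the plane]{Unique continuation for planar elliptic operators with fourfold and fivefold characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
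\keywords{Cauchy problem, multiple characteristics, semialgebraic sets.}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be open and connected, and let
\begin{equation}\label{operator}
P=\sum_{|\alpha|\le m}a_\alpha(z)D^\alpha,\qquad D=-i\D,
\end{equation}
be an elliptic operator on $\Omega$ with complex coefficients, those of order $m$ being $C^\infty$. We ask whether a solution of $Pu=0$ which vanishes on a nonempty open set must vanish identically. This is the \emph{unique continuation property}.

By the theorems of Carleman \cite{Car} and Calder\'on \cite{Cal}, the answer is positive when the characteristics are simple. For multiple characteristics it depends on the multiplicity and on the lower order terms.

We first fix the terminology. Let $p_{m-j}(z,\zeta)$ be the part of the symbol of $P$ which is homogeneous of degree $m-j$. The characteristics have \emph{constant multiplicity} if, locally,
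\begin{equation}\label{principal}
p_m(z,\zeta)=a_{(m,0)}(z)\prod_k(\zeta_1-\lambda_k(z)\zeta_2)^{n_k},
\end{equation}
where the $\lambda_k$ are smooth, nonreal, and pairwise distinct at every point. We call $r=\max_k n_k$ the \emph{multiplicity} of $P$.

For $r=2$, unique continuation holds with bounded lower order coefficients; this goes back to Mizohata \cite{Miz} and H\"ormander \cite{H59}. Watanabe \cite{Wat} proved it for $r=3$ when the coefficients of order $m-1$ are Lipschitz. Fujii \cite{F1,F2} treated certain triple characteristics of variable multiplicity. For larger $r$, Protter \cite{Pro} and Goorjian \cite{Goo} obtained uniqueness for special principal parts, allowing only lower order terms of order at most $m-r/2$.

There are two obstructions. Cohen \cite{Coh} showed that uniqueness can fail when the coefficients of order $m-1$ are only $C^k$ with $k<r-2$ (see the account in \cite[\S1]{Wat}). Pli\'s \cite[Theorem 4]{Pli} showed that it can fail for $r=6$ even with $C^\infty$ coefficients. Namely, there is a smooth operator $P_6$ near $0\in\R^2_{t,x}$, with principal part $(\D_t-i\D_x)^6$, and a smooth solution of $P_6u=0$ with $0\in\supp u\subset\{t\ge0\}$. The same theorem gives counterexamples of variable multiplicity four; see also \cite{Nak}.

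This leaves $r=4$ and $r=5$. The fourfold case is the subject of a paper of \=Okaji \cite{Oka}. We have seen only its opening, and claim no priority for any case with $r=4$ that it covers. For $r=5$ we know of no published uniqueness theorem which allows arbitrary smooth lower order terms.

We settle both cases in the plane, at the regularity threshold given by Cohen's examples. Put
\[
s_j=\max(r-2j,0),\qquad j\ge1 .
\]

\begin{Th}\label{main}
Let $P$ have characteristics of constant multiplicity, with $2\le r\le5$. Assume that for $j\ge1$ the coefficients of order $m-j$ belong to $W^{s_j,\infty}_{\rm loc}(\Omega)$. Let $u\in H^m_{\rm loc}(\Omega)$ and $Pu=0$.\\
\textup{(a)} If $u$ vanishes on a nonempty open set, then $u=0$.\\
\textup{(b)} For any concentric discs $B_1\Subset B_2\Subset B_3\Subset\Omega$ there are $C$ and $\vartheta\in(0,1)$, independent of $u$, such that
\[
\sup_{B_2}|u|\le C\bigl(\sup_{B_1}|u|\bigr)^{\vartheta}\bigl(\sup_{B_3}|u|\bigr)^{1-\vartheta}.
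\]
\end{Th}

Thus for $r=4$ we need $C^{1,1}$ coefficients of order $m-1$. For $r=5$ we need $C^{2,1}$ coefficients of order $m-1$ and Lipschitz coefficients of order $m-2$. All other lower order coefficients may be merely bounded. There is no restriction on the order $m$, or on the number and position of the roots $\lambda_k$.

\begin{Cor}\label{iff}
Let $p_m$ be a smooth elliptic symbol of the form \eqref{principal}. Every smooth operator with principal symbol $p_m$, on every connected open subset of $\Omega$, has the unique continuation property if and only if all $n_k\le5$.
\end{Cor}

Sufficiency is Theorem \ref{main}, or Carleman's theorem if $r=1$. If some $n_k\ge6$, take isothermal coordinates in which $D_1-\lambda_kD_2$ is a multiple of $\D_t-i\D_x$. Composing $P_6$ on the left with an operator of order $m-6$, we obtain a counterexample with principal symbol $p_m$.

Here is an outline of the proof. We show that $|u|e^{t\varphi}$ has no interior maximum when $\varphi$ is sufficiently convex and $t$ is large. Near such a maximum, $u$ would be made of waves $e^{i\zeta\cdot z}$ with $\Im\zeta=t\nabla\varphi$ and with $\zeta$ close to a zero of the full symbol. In Section 2 we split these zeros into clusters, one for each $\lambda_k$. Within a cluster the roots may collide, and they need not be Lipschitz in $z$.

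The convexity of the weight has to dominate the variation of the roots. In Section 4 we build convex functions for this purpose, concentrated near the curves along which the roots are steep. Adding such a function changes the gradient of the weight. This changes the relevant frequency, and so moves the curves. The effect is estimated in Section 3, which is where $r\le5$ is essential.

Because of this feedback we correct the weight one scale at a time. In Section 6 we follow the maximum point into smaller and smaller discs. We stop when the uncertainty principle prevents further localization. Section 7 shows that on the last disc $P$ is close to a product of first order operators with constant coefficients. For such operators a maximum is excluded by a mean value formula, proved in Section 5.

Weights chosen according to the solution or the coefficients have been used for second order equations by Wolff \cite{Wol} and by Koch and Tataru \cite{KT}. Our way of separating clusters of nonsmooth roots is the one in Rychkov \cite[Lemma 2.3]{Ryc}. The dyadic scales in Section 4 play the role of the Whitney decomposition in \cite[Section 5]{Ryc}.

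\emph{Remark.} In Theorem \ref{main}(a), vanishing on an open set cannot be replaced by vanishing to infinite order at a point. By Alinhac \cite{Ali}, that statement fails already for simple characteristics.

\section{Factorization of the symbol}

In this section we describe the zeros of the symbol at large frequencies. We work in a small closed disc $\cD\subset\Omega$, and divide $P$ by $a_{(m,0)}$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $P$ and $\cD$, unless stated otherwise. The parameter $\tau$ is large. We write $B(z,\rho)$ for a closed disc, and $\osc$ for the supremum minus the infimum.

Put
\[
p=p_m+\sum_{1\le j<r/2}p_{m-j}.
\]
The remaining terms of $P$ will be treated as errors in Section 7. We write $Y$ for $\zeta_2$.

\begin{Prop}\label{factor}
If $\cD$ is small enough, then for $z\in\cD$ and large $|Y|$
\begin{align*}
p(z,\zeta_1,Y)&=\prod_kq_k(z,\zeta_1-\lambda_k(z)Y,Y),\\
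q_k(z,X,Y)&=X^{n_k}+\sum_{l=1}^{n_k}Y^l\beta_{kl}(z,1/Y)X^{n_k-l}.
\end{align*}
Here\\
\textup{(1)} $\beta_{kl}(z,t)$ is bounded, continuous, and holomorphic in $t$ in a fixed disc about $0$;\\
\textup{(2)} $\beta_{kl}(z,t)=\beta^{(1)}_{kl}(z)t+\beta^{(2)}_{kl}(z)t^2+O(|t|^3)$, with $\beta^{(j)}_{kl}\in W^{s_j,\infty}(\cD)$;\\
\textup{(3)} the roots of $q_k(z,\cdot,Y)$ satisfy $|X|\lesssim|Y|^{4/5}$.
\end{Prop}

\begin{proof}
Let $c(s)$ be a polynomial of degree less than $m$ with small coefficients, and put $\Pi(s)=p_m(z,s,1)+c(s)$. Choose disjoint small circles about the values of the $\lambda_k$ at the center of $\cD$. By Rouch\'e's theorem, $\Pi$ has $n_k$ roots inside the $k$th circle. Their power sums about $\lambda_k(z)$ are
\[
\frac1{2\pi i}\oint(s-\lambda_k(z))^l\,\frac{\Pi'(s)}{\Pi(s)}\,ds,\qquad l\ge1.
\]
These are smooth in $z$, holomorphic in $c$, and zero for $c=0$. By Newton's identities, $\Pi$ is the product over $k$ of the polynomials
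\[
(s-\lambda_k)^{n_k}+\sum_lB_{kl}(z,c)(s-\lambda_k)^{n_k-l},
\]
where the $B_{kl}$ have the same three properties.

Substitute $s=\zeta_1/Y$ and $c=\sum_{1\le j<r/2}t^jp_{m-j}(z,\cdot,1)$ with $t=1/Y$, and multiply by $Y^m$. This gives the factorization and (1). The function $\beta^{(1)}_{kl}$ is linear in the coefficients of $p_{m-1}$. The function $\beta^{(2)}_{kl}$ is the sum of a linear expression in those of $p_{m-2}$ and a quadratic one in those of $p_{m-1}$. The coefficients of these expressions are smooth, so (2) holds. Finally, the coefficient of $X^{n_k-l}$ is $O(|Y|^{l-1})$ and $l\le5$, which gives (3).
\end{proof}

Given a monic polynomial of degree $n\le5$, arrange the real parts of its roots in increasing order, and do the same with the imaginary parts. We call the resulting $2n$ numbers its \emph{root coordinates}. They depend continuously on the polynomial. Let $\cF_k$ be the set of root coordinates $f(z,Y)$ of $q_k(z,\cdot,Y)$.

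Along a continuous path of monic polynomials the roots can be labeled continuously \cite[Theorem II.5.2]{Kat}. We call the resulting functions \emph{branches}.

\begin{Lem}\label{roots}
Consider a path of monic polynomials of degree $n\le5$.\\
\textup{(1)} If all roots stay in a union of $25$ discs of radius $d$, then every branch varies by $O(d)$.\\
\textup{(2)} All branches vary by $O(d)$ if and only if all root coordinates do.
\end{Lem}

\begin{proof}
A connected subset of the union in (1) has diameter at most $50d$. In (2), moving each root by at most $d$ moves each root coordinate by at most $d$. Conversely, if the root coordinates vary by at most $d$, the roots stay in $n^2$ discs of radius $2d$, and (1) applies.
\end{proof}

Let $\cG$ be the set of functions on the unit disc $B(0,1)$ which are root coordinates of a monic polynomial of degree at most $5$, whose coefficients are complex polynomials of degree at most $2$ in $x\in\R^2$. This is a semialgebraic family of continuous functions. It is closed under multiplication by positive constants.

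\begin{Lem}\label{taylor}
Let $B(z,\rho)\subset\cD$, $\rho\le1$, $|Y|\approx\tau$ and $f\in\cF_k$. Put $\tilde\rho=\max(\rho,\tau^{-1/2})$. Then there is $g\in\cG$ with
\[
|f(z+\rho x,Y)-g(x)|\lesssim\tau\tilde\rho\,(\tau\tilde\rho^2)^{-1/r},\qquad|x|\le1 .
\]
\end{Lem}

\begin{proof}
In Proposition \ref{factor}(2), drop the remainder, and replace $\beta^{(j)}_{kl}$ by its Taylor polynomial at $z$ of degree $s_j-1\le2$ (by zero if $s_j=0$). On $B(z,\rho)$ this changes $\beta_{kl}$ by
\[
O(\rho^{s_1}\tau^{-1}+\rho^{s_2}\tau^{-2}+\tau^{-3})=O(E),\qquad E=\tilde\rho^{\,r-2}/\tau\le1 .
\]
Join $q_k$ to the new polynomial by a segment. A root $X$ of any polynomial on the segment is $O(\tau)$, so it satisfies $|q_k(X)|\lesssim\tau^{n_k}E$. Hence it is within $O(\tau E^{1/r})$ of a root of $q_k$. Now apply Lemma \ref{roots}.
\end{proof}

\section{Dependence of the roots on the frequency}

A root of $q_k$ need not be Lipschitz in $Y$. We show that it behaves like a function with a small Lipschitz constant at all scales well above $\tau^{1/2}$. For $0<\sigma\le\tau^{9/10}$ put
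\[
e(\sigma)=\bigl(\tau^{1/2}/\sigma+\tau^{-1/10}\bigr)^{1/5}.
\]

\begin{Prop}\label{freq}
Let $z\in\cD$, and let $e(\sigma)$ be smaller than a suitable constant. Suppose that $\Im Y_0,\Im Y_1\ge\tau/2$ and $|Y_0|\lesssim\tau$. Then every branch $X(Y)$ of the roots of $q_k(z,\cdot,Y)$ along $[Y_0,Y_1]$ satisfies
\begin{equation}\label{lip}
|X(Y_1)-X(Y_0)|\lesssim e(\sigma)\,(\sigma+|Y_1-Y_0|).
\end{equation}
The same bound holds for $f(z,Y_1)-f(z,Y_0)$, $f\in\cF_k$.
\end{Prop}

\begin{proof}
If $|Y_1-Y_0|>\tau$, both roots are $O(|Y_1-Y_0|^{4/5})$ and \eqref{lip} follows. Otherwise we subdivide the segment. We may therefore assume that $|Y_1-Y_0|\le\sigma$ and that $|Y|\approx\tau$ on the segment.

Put $q(X,Y)=X^{5-n_k}q_k(z,X,Y)$ and
\[
M(X,Y)=\sum_{a=0}^5\sigma^a|\D_X^aq(X,Y)|\gtrsim\sigma^5 .
\]
We claim that
\begin{equation}\label{key}
\sigma|\D_Yq|\lesssim e(\sigma)^5M\qquad\text{for }|X|\le2\tau^{9/10}.
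\end{equation}
By Proposition \ref{factor}, $q=X^5+q'+q''$, where $q'$ is a homogeneous polynomial of degree $4$ in $(X,Y)$, and $q''$, $X\D_Xq''$, $Y\D_Yq''$ are $O(\tau^3)$. Euler's identity gives
\[
Y\D_Yq=4q-X\D_Xq+X^5+O(\tau^3).
\]
Consequently
\[
\sigma|\D_Yq|\lesssim\frac{\sigma+|X|}\tau M+\frac{\tau^2}{\sigma^4}M+\frac\sigma\tau|X|^5 .
\]
The first two terms are $O(e(\sigma)^5M)$. For the third, note that
\[
\D_X^aq=\frac{5!}{(5-a)!}X^{5-a}+O(\tau^{4-a}),\qquad a=1,2,3 .
\]
Hence, for a suitable $C$, we have $M\gtrsim\sigma^a|X|^{5-a}$ when $|X|\ge C\tau^{(4-a)/(5-a)}$. Using $a=1,2,3$, and finally $M\gtrsim\sigma^5$, we find
\[
\frac{\sigma|X|^5}{\tau M}\lesssim
\begin{cases}
|X|/\tau,&C\tau^{3/4}\le|X|,\\
|X|^2/(\tau\sigma)\lesssim\tau^{1/2}/\sigma,&C\tau^{2/3}\le|X|\le C\tau^{3/4},\\
|X|^3/(\tau\sigma^2)\lesssim\tau/\sigma^2,&C\tau^{1/2}\le|X|\le C\tau^{2/3},\\
\tau^{3/2}/\sigma^4,&|X|\le C\tau^{1/2}.
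\end{cases}
\]
This proves \eqref{key}.

By Taylor's formula, $M(X',Y)\lesssim M(X,Y)$ for $|X'-X|\le\sigma$. So \eqref{key} and Cauchy's inequalities give
\[
\sigma^{a+1}|\D_Y\D_X^aq|\lesssim e(\sigma)^5M,\qquad|X|\le\tau^{9/10},\quad0\le a\le5 .
\]
By Gronwall's lemma, $M(X,Y)\lesssim M(X,Y_0)$ on the segment. Let $X_1,\dots,X_5$ be the roots of $q(\cdot,Y_0)$. Integrating \eqref{key}, we get
\[
|q(X,Y)-q(X,Y_0)|\lesssim e(\sigma)^5M(X,Y_0)\lesssim e(\sigma)^5\prod_j(|X-X_j|+\sigma).
\]
If $X$ is a root of $q(\cdot,Y)$, it follows that
\[
\prod_j\frac{|X-X_j|}{|X-X_j|+\sigma}\lesssim e(\sigma)^5 .
\]
Thus $|X-X_j|\lesssim e(\sigma)\sigma$ for some $j$. Lemma \ref{roots} completes the proof.
\end{proof}

Next we locate the zeros of $p$ with a given imaginary part $\eta\in\R^2$, where $\eta_2\ge\tau/2$ and $|\eta|\le2\tau$. Let $I_{kj}(z,Y)$ be the $j$th smallest imaginary part of a root of $q_k(z,\cdot,Y)$, and put
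\[
F_{kj}(z,\eta,Y)=\Im(\lambda_k(z)Y)+I_{kj}(z,Y)-\eta_1 .
\]
On the line $\Im Y=\eta_2$ we have $F_{kj}=\Im\lambda_k\Re Y+O(\tau+|Y|^{4/5})$. So $F_{kj}$ has a zero on this line, and all its zeros there satisfy $|Y|\approx\tau$. We call them the \emph{$(k,j)$-frequencies} of $(z,\eta)$.

Let $Y_0$ be such a frequency. Since $|\Im\lambda_k|\gtrsim1$, Proposition \ref{freq} shows that, for small $e(\sigma)$,
\begin{equation}\label{stable}
|Y-Y_0|\lesssim|F_{kj}(z,\eta,Y)|+\sigma\qquad\text{whenever }\Im Y=\eta_2 .
\end{equation}

\section{Convex weights adapted to the roots}

We now construct a convex function with a moderate gradient whose convexity at scale $\theta$ controls the slope of a given root coordinate. In this section the constants are absolute.

\begin{Prop}\label{convex}
Let $g\in\cG$, $\osc g\le1$, and $0<\theta\le1/4$. There is a convex function $W$ on $\R^2$, with Lipschitz constant $O(\log(1/\theta))$, which has the following property. For every $x^*\in B(0,1/2)$ there are a vector $v$ and a symmetric matrix $Q\ge0$ such that\\
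\textup{(1)} $|v|\lesssim\log(1/\theta)$ and $\tr Q\lesssim1/\theta$;\\
\textup{(2)} $W(x^*+x)\ge W(x^*)+v\cdot x+\frac12Qx\cdot x$ for $|x|\le\theta$;\\
\textup{(3)} $\osc_{B(x^*,\theta)}g\lesssim\theta(1+\tr Q)$.
\end{Prop}

We use the following consequence of $C^2$ cell decomposition with parameters (see \cite[Chapters 3 and 7]{vdD}). In a semialgebraic family of plane sets with empty interior, every member is a union of a bounded number of points and arcs. Each arc can be taken to be the graph, over an interval of one of the two axes, of a convex or concave function with Lipschitz constant at most $1$. To obtain this form, one cuts the cells where the slope crosses $\pm1$ and where the second derivative changes sign.

Extend such a function to $\R$, keeping its convexity or concavity and its Lipschitz bound. We see that each arc, and trivially each point, lies in the zero set of a convex function $h$ on $\R^2$ all of whose subgradients have length in $[1,\sqrt2]$.

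\begin{proof}[Proof of Proposition \ref{convex}]
Let $U$ be the set of points of the open unit disc near which $g$ is $C^1$. It is open, dense and semialgebraic. Let $N$ run through the powers of $2$ in $[4,1/\theta]$. Define $\Gamma_N$ as the union of $B(0,1)\setminus U$ and the boundaries of the two open sets
\[
U_i=\{x\in U:|\D_ig|>N/2\},\qquad i=1,2 .
\]
The sets $\Gamma_N$ have empty interior and belong to a fixed semialgebraic family.

Suppose that $B(x^*,1/N)$ misses $\Gamma_N$. Then this disc lies in $U$, and it is either contained in $U_i$ or disjoint from it. In the first case $g$ would change by more than $1$ along a diameter, which is impossible. Therefore
\begin{equation}\label{miss}
B(x^*,1/N)\cap\Gamma_N=\emptyset\quad\Longrightarrow\quad\osc_{B(x^*,\theta)}g\le2N\theta .
\end{equation}

Cover $\Gamma_N$ by the zero sets of a bounded number of convex functions $h$ as above. Let $\Phi_N$ be the $C^1$ function which vanishes on $(-\infty,-4/N]$, has second derivative $N$ on $(-4/N,4/N)$, and is affine on $[4/N,\infty)$. It is convex, and $0\le\Phi_N'\le8$. Put
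\[
W=\sum_N\sum_h\Phi_N\circ h .
\]
There are $O(\log(1/\theta))$ terms, each convex with a bounded Lipschitz constant.

If $B(x^*,1/N)$ misses $\Gamma_N$ for all $N$, take $Q=0$ and any subgradient $v$ of $W$ at $x^*$. Then (3) follows from \eqref{miss} with $N=4$.

Otherwise, let $N$ be the largest value for which the disc meets $\Gamma_N$. One of the corresponding functions $h$ has $|h(x^*)|\le\sqrt2/N$. Let $v'$ be a subgradient of $h$ at $x^*$. For $|x|\le\theta$ we have $|h(x^*)+v'\cdot x|<4/N$, and hence
\begin{align*}
\Phi_N(h(x^*+x))&\ge\Phi_N(h(x^*)+v'\cdot x)\\
&=\Phi_N(h(x^*))+\Phi_N'(h(x^*))\,v'\cdot x+\tfrac N2(v'\cdot x)^2 .
\end{align*}
Bound the other terms of $W$ from below by supporting affine functions. We obtain (1) and (2) with $Q=Nv'\otimes v'$, so that $N\le\tr Q\le2N$. If $2N\le1/\theta$, then (3) follows from \eqref{miss} for $2N$. If $2N>1/\theta$, it follows from $\osc g\le1$.
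\end{proof}

\section{Estimates for nearly constant symbols}

Here we prove the local result which will end the argument. Let $m\ge2$, and let $\lambda_1,\dots,\lambda_m$, not necessarily distinct, lie in a compact set $E\subset\C\setminus\R$. In this section the constants depend only on $m$ and $E$. For arbitrary points $\xi^1,\dots,\xi^m\in\R^2$ put
\begin{gather*}
L_j(\xi)=(\xi_1-\xi^j_1)-\lambda_j(\xi_2-\xi^j_2),\qquad\fa_*=\prod_jL_j,\\
\fm(\xi)=\prod_j(1+|\xi-\xi^j|),\qquad\fd(\xi)=1+\min_j|\xi-\xi^j| .
\end{gather*}
Note that $|L_j(\xi)|\approx|\xi-\xi^j|$ for real $\xi$. It is important that nothing below depends on the points $\xi^j$.

\begin{Prop}\label{local}
There are $\delta\in(0,1)$ and $\Lambda_0\ge1$ such that for every $\Lambda_1\ge\Lambda_0$ the following holds with some $\eps_1>0$. Assume that\\
\textup{(1)} $\fa=\fa_*+b$, where $b(x,\xi)$ is a polynomial in $\xi$ of degree at most $m$, smooth in $x\in B(0,1)$, and $|\D_x^\alpha b|\le\eps_1\fm(\xi)$ for $|\alpha|\le m+5$ and $\xi\in\R^2$;\\
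\textup{(2)} $w\in H^m(B(0,1))$, and on $B(0,3/4)$ the function $g=\fa(x,D)w$ satisfies $|g|\le\eps_1\inf_\xi\fm/\fd^2$;\\
\textup{(3)} $|w|\le e^{-G}$ on $B(0,1)$, where $G(x)=\frac12Hx\cdot x-\frac12\mu|x|^2$, $H\ge0$, $\Lambda_0\le\tr H\le\Lambda_1$ and $0\le\mu\le\delta\tr H$.\\
Then $|w(0)|<1$.
\end{Prop}

We first estimate the error terms, using the spaces $B_{2,k}$ of H\"ormander \cite[\S10.1]{H2}. For a weight $\varpi$ write $\|v\|_\varpi=\|\varpi\hat v\|_{L^2}$.

\begin{Lem}\label{regular}
Assume \textup{(1)}, \textup{(2)}, and $|w|\le e^{\Lambda_1}$. If $\eps_1$ is small, there is a compactly supported $h\in L^2$ such that $\fa_*(D)w=h$ on $B(0,1/2)$ and
\[
\|h\|_{\fd^2/\fm}\lesssim\eps_1e^{\Lambda_1}.
\]
\end{Lem}

\begin{proof}
The weights $\varpi=\fd^s$ and $\varpi=\fd^s/\fm$, $s=0,1,2$, satisfy
\[
\varpi(\xi+\xi')\le(1+|\xi'|)^{m+2}\varpi(\xi).
\]
By Young's inequality, $\|\chi v\|_\varpi\lesssim\|\chi\|_{C^{m+5}}\|v\|_\varpi$ for $\chi$ supported in $B(0,1)$.

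Give the polynomials of degree at most $m$ the norm $\sup|R|/\fm$. Choose an Auerbach basis $R_\nu$, that is, a basis of unit vectors whose dual functionals have norm $1$. Then
\[
b=\sum_\nu b_\nu(x)R_\nu(\xi),\qquad\|b_\nu\|_{C^{m+5}}\lesssim\eps_1 .
\]
On the disc of radius $\fd(\xi)$ about $\xi$ we have $\fm\lesssim\fm(\xi)$. So every polynomial $R$ of bounded norm, in particular $R_\nu$ and $\fa_*$, satisfies
\begin{equation}\label{deriv}
|\D^\alpha R|\lesssim\fm/\fd,\qquad\alpha\ne0 .
\end{equation}
Considering separately $\fd\ge2$ and $\fd<2$, we also see that
\begin{equation}\label{ellip}
\fm\lesssim|\fa_*|+\fm/\fd .
\end{equation}

Take cut-offs $\chi_0,\chi_1,\chi_2$ supported in $B(0,3/4)$, with $\chi_{s-1}=1$ near $\supp\chi_s$ and $\chi_2=1$ near $B(0,1/2)$. Put $v_s=\chi_sw$. For $s=1,2$ we have
\[
\fa_*(D)v_s=\chi_sg+[\fa(x,D),\chi_s]v_{s-1}-b(x,D)v_s .
\]
In the norm with weight $\fd^s/\fm$, the first term on the right is $O(\eps_1)$ by (2). The second is $O(\|v_{s-1}\|_{\fd^{s-1}})$ by Leibniz' formula and \eqref{deriv}. The third is $O(\eps_1\|v_s\|_{\fd^s})$. Hence \eqref{ellip} gives
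\[
\|v_s\|_{\fd^s}\lesssim\eps_1+\|v_{s-1}\|_{\fd^{s-1}}+\eps_1\|v_s\|_{\fd^s}.
\]
These norms are finite, since $m\ge2$. Absorbing the last term for $s=1$ and then for $s=2$, we get $\|v_2\|_{\fd^2}\lesssim e^{\Lambda_1}$. The function $h=\chi_2g-b(x,D)v_2$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Put $\Lambda=\tr H$ and $Z_j(y)=y_2+\lambda_jy_1$, so that $|Z_j(y)|\approx|y|$. We can write
\[
G=\ell_j|Z_j|^2+\Re(\beta_jZ_j^2),\qquad\ell_j\in\R,\quad|\beta_j|\lesssim\Lambda .
\]
The number $\ell_j$ is the mean of $G$ over the ellipse $|Z_j|=1$, taken with respect to $\arg Z_j$. The mean of $Hy\cdot y$ is $\gtrsim\Lambda$, and that of $|y|^2$ is $O(1)$. We can therefore fix $\delta$ so that $\ell_j\ge c\Lambda$, with $c>0$.

Let $r_j=\varrho^j$, where $\varrho$ is a small constant, and put
\[
E_j(y)=\exp(-i\xi^j\cdot y+\beta_jZ_j(y)^2).
\]
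The operator $\D_1-\lambda_j\D_2$ is a constant multiple of $\D/\D\bar Z_j$, and $(\D_1-\lambda_j\D_2)(E_jv)=iE_jL_j(D)v$. The Cauchy--Pompeiu formula on $|Z_j|\le r_j$ thus gives
\begin{equation}\label{pompeiu}
v(x)-\int v(x+y)\,d\nu_j(y)=\int(L_j(D)v)(x+y)\,\psi_j(y)\,dy .
\end{equation}
Here $\nu_j$ is $E_j$ times a probability measure on $|Z_j|=r_j$. The function $\psi_j$ is supported in $|Z_j|\le r_j$, and $|\psi_j|\lesssim|E_j|/|Z_j|$.

Write \eqref{pompeiu} as $I-N_j=\Psi_j(D)L_j(D)$. The multipliers $\Psi_j$ and $L_j\Psi_j$ are bounded in terms of $\Lambda_1$, whence
\[
|\Psi_j(\xi)|\le C(\Lambda_1)(1+|\xi-\xi^j|)^{-1}.
\]
All these operators commute. For small $\varrho$, Lemma \ref{regular} gives, on $B(0,1/4)$,
\begin{equation}\label{product}
\prod_j(I-N_j)\,w=\prod_j\Psi_j(D)\,h .
\end{equation}
Since $\|\fd^{-2}\|_{L^2}\lesssim1$, the right side is a continuous function bounded by
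\[
C(\Lambda_1)\int\frac{|\hat h|}{\fm}\,d\xi\le C'(\Lambda_1)\,\eps_1 .
\]

Now let $j_1<\dots<j_s$. On the support of $\nu_j$ we have $|E_j|=\exp(G-\ell_jr_j^2)$. By (3),
\[
|N_{j_1}\cdots N_{j_s}w(0)|\le\sup\exp\Bigl(-G\bigl(\textstyle\sum_iy^i\bigr)+\sum_iG(y^i)-c\Lambda r_{j_1}^2\Bigr),
\]
where $y^i$ ranges over $\supp\nu_{j_i}$. The first two terms in the exponent leave only cross terms, and these are $O(\varrho\Lambda r_{j_1}^2)$. For small $\varrho$, the whole expression is therefore at most $\exp(-c\Lambda\varrho^{2m}/2)$.

Choose $\Lambda_0$ so that this is at most $2^{-m-1}$. Expanding the left side of \eqref{product} at $0$, we obtain $|w(0)|\le\frac12+C'(\Lambda_1)\eps_1$. This is less than $1$ for small $\eps_1$.
\end{proof}

\section{The maximum principle. Descent to small discs}

By interior $L^q$ estimates (see \cite{ADN}), a solution $u$ belongs to $W^{m,q}_{\rm loc}$ for all finite $q$, and hence to $C^{m-1}$. Rescaling the same estimates gives, locally uniformly in $z$,
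\begin{equation}\label{interior}
|\nabla^iu(z)|\lesssim\tau^i\sup_{B(z,1/\tau)}|u|,\qquad i<m .
\end{equation}
The theorem will be deduced from the following statement.

\begin{Prop}\label{max}
For every compact $\cK\subset\Omega$ there are $\delta>0$ and $K$ with the following property. Suppose that the closed $d$-neighborhood of $\cK$ lies in $\Omega$, and that $\varphi$ is real and $C^3$ there. Assume that at each point of $\cK$ we have $\nabla\varphi\ne0$ and $\nabla^2\varphi=H_0-\mu_0I$, where
\[
H_0\ge0,\qquad0\le\mu_0\le\tfrac\delta4\tr H_0,\qquad\tr H_0\ge K|\nabla\varphi| .
\]
Then there is $t_0$, independent of the solution $u$, such that for $t\ge t_0$ and $z^0\in\cK$ the function $|u|e^{t\varphi}$ cannot attain at $z^0$ a nonzero maximum over $B(z^0,d)$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let the discs in (b) have center $0$ and radii $R_1<R_2<R_3$. Put $M_i=\sup_{B_i}|u|$, $R'=(R_2+R_3)/2$, and
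\[
\cK=\{R_1\le|z|\le R'\},\qquad d=\min(R_1/2,R_3-R').
\]
For $\varphi=|z|^{-\beta}$ we can take
\[
\mu_0=\beta|z|^{-\beta-2},\qquad H_0=(\beta+2)\mu_0\,z\otimes z/|z|^2 .
\]
Then $\tr H_0=(\beta+2)|\nabla\varphi|/|z|$, so Proposition \ref{max} applies when $\beta$ is large.

For $t\ge t_0$, a nonzero maximum of $|u|e^{t\varphi}$ over $R_1/2\le|z|\le R_3$ is therefore attained outside $\cK$. Since $\varphi$ decreases with $|z|$, we get
\[
M_2\le e^{c_1t}M_1+e^{-c_2t}M_3,\qquad t\ge t_0,
\]
with $c_1,c_2>0$. If $M_1=0$, let $t\to\infty$. Otherwise take $t=t_0+(c_1+c_2)^{-1}\log(M_3/M_1)$. This proves (b). Part (a) follows by using (b) along a chain of discs.
\end{proof}

It remains to prove Proposition \ref{max}. Suppose that a nonzero maximum is attained at $z^0$, and put $\eta^0=t\nabla\varphi(z^0)$. After permuting and reflecting the coordinates we may assume that $\tau:=\eta^0_2\ge|\eta^0_1|$. These changes preserve the hypotheses on $P$, and $\tau\to\infty$ with $t$.

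Cover $\cK$ by the interiors of finitely many discs $\cD$ on which Proposition \ref{factor} holds in each of these coordinate systems. One of them contains a disc of fixed radius about $z^0$, and we work in it.

The parameters are chosen in the following order. Take $\delta$ and $\Lambda_0$ from Proposition \ref{local}, and put $\kappa=1/100$. Next take $\Lambda_1$ large, in particular so that $\Lambda_1^{1/2}\ge\Lambda_0$ and $\Lambda_1^{-\kappa^2/8}\le\delta/2$. Let $\eps_1$ be the corresponding number in Proposition \ref{local}. Then take $A$ large and put $K=A^{40}$. Finally, $t$ is large in terms of all these and of $\varphi$ and $d$. Implicit constants do not depend on $\Lambda_1$, $A$, $\varphi$ or $t$.

Consider a disc $B(z,\rho)\subset\cD$ and a weight
\[
\phi(y)=\eta\cdot y+\tfrac12Hy\cdot y-\tfrac12\mu|y|^2,\qquad H\ge0 .
\]
We attach to them the numbers
\[
T=\tr H,\qquad\sigma=T\rho,\qquad\Lambda=T\rho^2,\qquad\omega=\frac{\sigma}{A\Lambda^\kappa}.
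\]
Thus $\sigma$ measures the variation of $\nabla\phi$ on the disc, and $\Lambda=\sigma\rho$ compares this variation with the uncertainty principle. We call $(z,\rho,\eta,H,\mu)$ a \emph{configuration} if the following conditions hold.

\smallskip\noindent
(C1) $u(z)\ne0$, and $|u(z+y)|e^{\phi(y)}\le|u(z)|$ for $|y|\le\rho$.\\
(C2) $T\ge K\tau$, $\Lambda\ge\Lambda_1^{1/2}$, and $|\eta-\eta^0|+2\sigma\le2\tau^{9/10}$.\\
(C3) $0\le\mu\le(\delta/2+\Lambda^{-\kappa^2/4})T$.\\
(C4) For all $k,j$ there is a $(k,j)$-frequency $Y_{kj}$ of $(z,\eta)$ such that
\[
\osc_{B(z,\rho)}f(\cdot,Y_{kj})\le\omega\qquad\text{for all }f\in\cF_k .
\]

We record some consequences. By (C2) and (C3), $\mu\le\delta T$, $\eta_2\ge\tau/2$ and $|\eta|\le2\tau$. Moreover,
\begin{equation}\label{sizes}
\rho\tau\le\sigma/K,\qquad\tau^{1/2}/\sigma\le(K\Lambda)^{-1/2},\qquad K\Lambda\le\tau^{4/5}.
\end{equation}
Therefore
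\begin{equation}\label{epsilon}
e(\sigma)\lesssim\eps:=(K\Lambda)^{-1/40}=A^{-1}\Lambda^{-1/40},\qquad\eps\sigma\le\omega .
\end{equation}
In particular, the results of Section 3 apply.

The error in Lemma \ref{taylor} is $O(\eps\sigma)$. Indeed, for $\rho\le\tau^{-1/2}$ it is $O(\tau^{1/2})$. For $\rho\ge\tau^{-1/2}$ it is bounded by a multiple of
\[
\sigma(\tau/T)^{1-1/r}\Lambda^{-1/r}\le\sigma(K\Lambda)^{-1/5}.
\]

A configuration exists. Take $z=z^0$, $\eta=\eta^0$, $H=tH_0$, $\rho=\tau^{9/10}/T$, and $\mu=t\mu_0+C_\varphi t\rho$, with $C_\varphi$ large enough to absorb the cubic Taylor remainder of $\varphi$. As $t\to\infty$, we have $\rho\to0$ and $\Lambda\to\infty$, so (C1)--(C3) hold. For (C4), the oscillations are $O(\tau^{4/5})$ by Proposition \ref{factor}(3), whereas $\omega\ge\tau^{9/10-\kappa}/A$.

\begin{Lem}\label{step}
If there is a configuration with $\Lambda>\Lambda_1$, then there is another one with $\Lambda'\le\Lambda^{1-\kappa}$.
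\end{Lem}

\begin{proof}
Put $\theta=\Lambda^{-\kappa}$, $\gamma=\Lambda^{-\kappa^2/2}$ and $L=\log\Lambda$. For each $k,j$ and $f\in\cF_k$, Lemma \ref{taylor} approximates $f(z+\rho x,Y_{kj})$ by some $g\in\cG$, with error $O(\eps\sigma)$. By (C4) and \eqref{epsilon}, $\osc g\le C\omega$.

Apply Proposition \ref{convex} to each of the functions $g/(C\omega)$, whose number is bounded. Let $W$ be the sum of the resulting convex functions. Then $|W(x)-W(0)|\le C_1L|x|$ for a constant $C_1$. Define
\[
\phi_1(\rho x)=\phi(\rho x)+\gamma\Lambda\bigl(W(x)-W(0)-3C_1L|x|^2\bigr).
\]
The added term vanishes at $0$ and is negative for $|x|\ge1/2$. By (C1), the maximum of $|u(z+\rho x)|e^{\phi_1(\rho x)}$ over $|x|\le1$ is positive and is attained at a point $x^*\in B(0,1/2)$.

Let $v$ and $Q$ be the sums of the vectors and of the matrices given by Proposition \ref{convex} at $x^*$. Put
\begin{gather*}
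z'=z+\rho x^*,\qquad\rho'=\theta\rho,\qquad H'=H+\gamma TQ,\qquad\mu'=\mu+6C_1L\gamma T,\\
\eta'=\eta+\rho(H-\mu I)x^*+\gamma\sigma(v-6C_1Lx^*).
\end{gather*}
Primes will denote the quantities attached to these data. We have $B(z',\rho')\subset B(z,\rho)$, and by Proposition \ref{convex}(2)
\[
\phi_1(\rho x^*+y)\ge\phi_1(\rho x^*)+\phi'(y),\qquad|y|\le\rho'.
\]
This gives (C1).

Next, $T'=T(1+\gamma\tr Q)$ and $\tr Q\lesssim1/\theta$. If $\Lambda_1$ is large, it follows that
\begin{equation}\label{new}
\theta\sigma\le\sigma'\le\sigma/2,\qquad\Lambda^{1-2\kappa}\le\Lambda'\le\Lambda^{1-\kappa},\qquad|\eta'-\eta|\le\sigma .
\end{equation}
Together with $T'\ge T$, these inequalities give (C2). For large $\Lambda_1$ we also have
\[
6C_1L\gamma\le\Lambda^{-\kappa^2/4},\qquad2\Lambda^{-\kappa^2/4}\le(\Lambda')^{-\kappa^2/4},
\]
which gives (C3).

To check (C4), let $Y'_{kj}$ be any $(k,j)$-frequency of $(z',\eta')$. Put $Y''=Y_{kj}+i(\eta_2'-\eta_2)$, and compare $F_{kj}(z',\eta',Y'')$ with $F_{kj}(z,\eta,Y_{kj})=0$. By the old condition (C4) and Proposition \ref{freq},
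\[
|F_{kj}(z',\eta',Y'')|\lesssim|\eta'-\eta|+\rho\tau+\omega+\eps\sigma\lesssim\sigma .
\]
Thus \eqref{stable} gives $|Y'_{kj}-Y_{kj}|\lesssim\sigma$. By Proposition \ref{freq}, replacing $Y_{kj}$ by $Y'_{kj}$ changes each $f\in\cF_k$ by $O(\eps\sigma)$, uniformly on $\cD$. Using Proposition \ref{convex}(3), we conclude that
\begin{align*}
\osc_{B(z',\rho')}f(\cdot,Y'_{kj})&\lesssim\omega\theta(1+\tr Q)+\eps\sigma
\le\frac{\omega\sigma'}{\gamma\sigma}+\frac{\eps\sigma'}\theta\\
&=\frac{\sigma'}A\bigl(\Lambda^{-\kappa+\kappa^2/2}+\Lambda^{\kappa-1/40}\bigr).
\end{align*}
On the other hand, $\omega'\ge(\sigma'/A)\Lambda^{-\kappa+\kappa^2}$ by \eqref{new}. Both exponents in the parentheses are smaller than $-\kappa+\kappa^2$. So (C4) holds if $\Lambda_1$ is large, independently of $A$.
\end{proof}

After finitely many applications of the lemma we reach a configuration with
\begin{equation}\label{last}
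\Lambda_1^{1/2}\le\Lambda\le\Lambda_1 .
\end{equation}

\section{Estimates on the last disc}

We now show that a configuration satisfying \eqref{last} contradicts Proposition \ref{local}. We may assume that $K\ge\Lambda_1$. Since $\rho=\Lambda/\sigma$, condition (C2) gives
\begin{equation}\label{rho}
\rho^2\tau\le\Lambda_1/K\le1,\qquad\rho\tau\ge\tau^{1/10}.
\end{equation}
Put
\[
w(x)=e^{\rho\eta\cdot x}\,u(z+\rho x)/u(z),\qquad|x|\le1 .
\]
Then $w(0)=1$. By (C1) and (C3), hypothesis (3) of Proposition \ref{local} holds with $\rho^2H$ and $\rho^2\mu$ in place of $H$ and $\mu$. We have to verify (1) and (2).

We begin with the points $\xi^j$, which will now carry two indices. Along the line $\Im Y=\eta_2$, choose branches $X_{kj}(Y)$, $1\le j\le n_k$, of the roots of $q_k(z,\cdot,Y)$. By the intermediate value theorem, there is a point $Y^*_{kj}$ on this line for which
\[
\zeta^{kj}=\bigl(\lambda_k(z)Y^*_{kj}+X_{kj}(Y^*_{kj}),\ Y^*_{kj}\bigr)
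\]
has imaginary part $\eta$. Write $\zeta^{kj}=\xi^{kj}/\rho+i\eta$. Define $L_{kj}$, $\fa_*$, $\fm$ and $\fd$ as in Section 5, from the $m$ points $\xi^{kj}$ and the numbers $\lambda_k(z)$.

Each $Y^*_{kj}$ is a $(k,j')$-frequency of $(z,\eta)$ for some $j'$. So $|Y^*_{kj}|\approx\tau$, and $|Y^*_{kj}-Y_{kj'}|\lesssim\sigma$ by \eqref{stable}. For any $Y$ on the line put
\[
d_k=\sigma+\min_j|Y-Y^*_{kj}| .
\]
Then $Y$ is within $O(d_k)$ of one of the frequencies $Y_{kj'}$ in (C4). By Proposition \ref{freq},
\[
\osc_{B(z,\rho)}f(\cdot,Y)\lesssim\omega+\eps d_k\lesssim d_k/A,\qquad f\in\cF_k .
\]

Let $z'\in B(z,\rho)$. Applying Lemma \ref{roots} along $[z,z']$, we can label the roots $X'_{kj}$ of $q_k(z',\cdot,Y)$ so that $|X'_{kj}-X_{kj}(Y)|\lesssim d_k/A$. Another use of Proposition \ref{freq} gives
\[
|X'_{kj}-X_{kj}(Y^*_{kj})|\lesssim(\sigma+|Y-Y^*_{kj}|)/A .
\]
The quantity $|\lambda_k(z')-\lambda_k(z)||Y|\lesssim\rho|Y|$ obeys the same bound, by \eqref{sizes}. Hence, for $\zeta=\xi/\rho+i\eta$ and $Y=\zeta_2$,
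\[
\rho\bigl(\zeta_1-\lambda_k(z')Y-X'_{kj}\bigr)=L_{kj}(\xi)+O\bigl((\Lambda+|\xi-\xi^{kj}|)/A\bigr).
\]
Multiplying these factors, we obtain
\begin{equation}\label{close}
\bigl|\rho^mp(z+\rho x,\xi/\rho+i\eta)-\fa_*(\xi)\bigr|\lesssim\Lambda_1^mA^{-1}\fm(\xi),\qquad|x|\le1 .
\end{equation}

We also need lower bounds for $\fm$. We have $|\zeta^{kj}|\approx\tau$ and $\zeta_1^{kj}/\zeta_2^{kj}=\lambda_k(z)+O(\tau^{-1/5})$. Therefore $|\xi^{kj}|\lesssim\rho\tau$, and points $\xi^{kj}$ with different $k$ are at distance $\gtrsim\rho\tau$ from each other. For every $\xi$, at least $m-r$ factors of $\fm(\xi)$ are thus $\gtrsim\rho\tau+|\xi|$, and the others are at least $\fd(\xi)$. If $|\xi|$ exceeds a large multiple of $\rho\tau$, all the factors are $\approx|\xi|$. It follows that
\begin{equation}\label{lower}
\fm\gtrsim\fd^2(\rho\tau)^{m-r},\qquad(\rho\tau+|\xi|)^{m-j}\lesssim(\rho\tau)^{r-j}\fm\quad(0\le j\le r).
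\end{equation}

Let $P^\sharp$ be obtained from $P$ by replacing every coefficient of order $m-j$, $j\ge1$, by its Taylor polynomial at $z$ of degree $s_j-1$ (by zero if $s_j=0$). Let $p^\sharp$ be its symbol, and put
\[
\fa(x,\xi)=\rho^mp^\sharp(z+\rho x,\xi/\rho+i\eta).
\]
By \eqref{lower} and \eqref{rho}, replacing $p$ by $p^\sharp$ in \eqref{close} costs at most a multiple of
\[
\sum_{1\le j<r/2}\rho^{r-j}(\rho\tau+|\xi|)^{m-j}\lesssim\sum_{1\le j<r/2}(\rho^2\tau)^{r-j}\fm\lesssim\frac{\Lambda_1}K\,\fm .
\]
Only the principal part contributes to the $x$-derivatives of $\fa$ of order $m+5$. They are bounded by a multiple of
\[
\rho^{m+5}(\rho\tau+|\xi|)^m\lesssim\rho^{m+5-r}(\rho^2\tau)^r\fm\le\tau^{-1}\fm .
\]
Interpolating between orders $0$ and $m+5$ on the unit disc, for each fixed $\xi$, we find
\[
|\D_x^\alpha(\fa-\fa_*)|\lesssim\bigl(\Lambda_1^m/A+\Lambda_1/K+1/\tau\bigr)\fm,\qquad|\alpha|\le m+5 .
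\]
This is hypothesis (1), provided that $A$ and $t$ are large.

Finally, $P^\sharp u=(P^\sharp-P)u$. We have $\rho\le\tau^{-1/2}$ and $s_j/2+j\ge r/2$. So \eqref{interior} gives, for $z'\in B(z,3\rho/4)$,
\[
|P^\sharp u(z')|\lesssim\sum_{j=1}^m\rho^{s_j}|\nabla^{m-j}u(z')|\lesssim\tau^{m-r/2}\sup_{B(z',1/\tau)}|u| .
\]
By \eqref{rho}, the disc $B(z',1/\tau)$ lies in $B(z,\rho)$. The factor $e^{\eta\cdot y}$ changes by a bounded ratio on it, and $|w|\le e^{\Lambda_1}$. Hence on $B(0,3/4)$
\[
|\fa(x,D)w|\lesssim e^{\Lambda_1}(\rho^2\tau)^{r/2}(\rho\tau)^{m-r}\lesssim\frac{e^{\Lambda_1}\Lambda_1}K\,\inf_\xi\frac{\fm}{\fd^2},
\]
where we used \eqref{rho} and \eqref{lower}. For large $A$ this is hypothesis (2).

Proposition \ref{local} now yields $|w(0)|<1$, although $w(0)=1$. This contradiction proves Proposition \ref{max}, and with it Theorem \ref{main}.

\end{document}
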